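\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\pg}{P_{\rm g}}
\newcommand{\mph}{m_{\rm ph}}
\newcommand{\vp}{\widehat{\varphi}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Two-fold degeneracy of the Pauli-Fierz ground state\\
by removal of the softest photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiroshima and Spohn proved that at weak coupling the Pauli-Fierz Hamiltonian
with spin $1/2$ and fixed total momentum $p$ has exactly two ground states.
We give an elementary variational proof. Removing the softest photon from a
state orthogonal to the vacuum shows that its energy exceeds the ground state
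energy by a definite amount. This one inequality yields the existence of a
ground state, the upper bound on its multiplicity, and a spectral gap. The
lower bound is Kramers' degeneracy. For $|p|\le p_0<1$ the admissible range of
the charge does not depend on the photon mass.
\end{abstract}

\section{Introduction and main results}

An electron coupled to the radiation field should keep its two spin states and
acquire no further internal degrees of freedom. In nonrelativistic quantum
electrodynamics this means that the ground state at fixed total momentum is
exactly two-fold degenerate, a fact needed to define the $g$-factor of the
dressed electron. It was established for small charge by Hiroshima and Spohn
\cite{HS}. The purpose of this paper is to prove their theorem by a direct
estimate of the quadratic form.

We first describe the model, in units where $\hbar$, $c$ and the bare electron
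mass equal $1$. The Hilbert space at fixed total momentum is
$\mathcal H=\C^2\otimes\mathcal F$, where $\mathcal F$ is the symmetric Fock
space over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. The field energy,
the field momentum, and the vector potential at the origin are
\[
\hf=\sum_{j=1,2}\int\omega(k)\,a^*(k,j)a(k,j)\,dk,\qquad
\pf=\sum_{j=1,2}\int k\,a^*(k,j)a(k,j)\,dk,
\]
\[
A=\sum_{j=1,2}\int\frac{\vp(k)}{\sqrt{2\omega(k)}}\,e_j(k)
\bigl(a^*(k,j)+a(k,j)\bigr)\,dk .
\]
The polarization vectors $e_j(k)$ are real and measurable, and together with
$k/|k|$ they are orthonormal. We assume that $\omega$ is continuous, that
$\omega(k)>0$ for $k\ne0$, and that the form factor $\vp$ is real with
\[
\int\bigl(\omega(k)^{-2}+\omega(k)^{-1}\bigr)|\vp(k)|^2\,dk<\infty .
\]
These assumptions are weaker than those of \cite{HS}. The main example is
\begin{equation}\label{mass}
\omega(k)=\sqrt{|k|^2+\mph^2}.
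\end{equation}

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices and $e\in\R$
the charge. For $p\in\R^3$ put
\begin{equation}\label{form}
D_p=\sigma\cdot(p-\pf-eA),\qquad
q_p(\psi)=\tfrac12\|D_p\psi\|^2+\|\hf^{1/2}\psi\|^2
\end{equation}
on $Q=D(|\pf|)\cap D(\hf^{1/2})$. By the standard bound
$\|A_\mu\psi\|\le C\|(\hf+1)^{1/2}\psi\|$, the form norm of $q_p$ is
equivalent to the graph norm of $|\pf|+\hf^{1/2}$. So $q_p$ is closed for
every $e$, and it defines the Pauli-Fierz Hamiltonian $H_p\geq0$. Expanding the
square gives the familiar expression
\[
H_p=\tfrac12(p-\pf-eA)^2-\tfrac e2\,\sigma\cdot B+\hf ,
\]
where $B$ is the curl of the vector potential at the origin. In \cite{HS} this
operator is defined for small $e$ by the Kato-Rellich theorem. The two
definitions agree, because the Kato-Rellich operator represents $q_p$ on the
space $\mathcal C$ of Section 2.1, which is a core both for that operator and
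for $q_p$.

Let $E(p)=\inf\Spec(H_p)$ and let $\pg$ be the projection onto
$\ker(H_p-E(p))$. Since $D_p-D_{p-k}=\sigma\cdot k$, the triangle inequality
gives
\begin{equation}\label{lip}
\bigl|\sqrt{2E(p)}-\sqrt{2E(p-k)}\bigr|\le|k| .
\end{equation}
In particular $E$ is continuous. For fixed $p$, the cost of a free photon of
momentum $k$ and the least such cost are
\[
\delta(k)=E(p-k)+\omega(k)-E(p),\qquad \Delta(p)=\inf_{k\in\R^3}\delta(k).
\]
If $\delta>0$ almost everywhere, we measure the strength of the coupling by
\begin{equation}\label{kappa}
\kappa(p)=e^2\sup_{r>0}\Bigl(1+\frac{2E(p)}r\Bigr)
\int_{\delta(k)\le r}\frac{|\vp(k)|^2}{\omega(k)\delta(k)}\,dk .
\end{equation}
The quantity used for this purpose in \cite{HS} is $e^2\theta(p)$, where
\[
\theta(p)=2\int\frac{|k|^2/4+6E(p)}{\delta(k)^2}\,
\frac{|\vp(k)|^2}{\omega(k)}\,dk .
\]

\begin{theorem}\label{main}
Suppose $\Delta(p)>0$ and $\kappa(p)<1/5$. Then $\Tr\pg=2$, and the rest of
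the spectrum of $H_p$ lies at a distance of at least
$\frac12(1-5\kappa(p))\Delta(p)$ from $E(p)$. The condition $\kappa(p)<1/5$
holds in particular if
\begin{equation}\label{small}
3e^2\theta(p)<1\qquad\text{and}\qquad
9e^2\int\omega(k)^{-2}|\vp(k)|^2\,dk\le1 .
\end{equation}
\end{theorem}

The main theorem of \cite{HS} states that $\Tr\pg=2$ if $\Delta(p)>0$ and
$|e|<e_0$. There $|e|<e_0$ stands for two requirements. One is
$3e^2\theta(p)<1$. The other is a Kato-Rellich condition $|e|<e^*$, which
entails $c_0|e|(\int\omega^{-2}|\vp|^2dk)^{1/2}<1$. Here $c_0$ is an unspecified
numerical constant in an upper bound, so we may fix $c_0\ge3$. The two
requirements then imply (\ref{small}), and Theorem \ref{main} contains the
theorem of \cite{HS}, for all momenta and dispersion relations admitted there.

It is also asserted in \cite{HS} that $e_0$ is independent of $\mph$. The
condition $3e^2\theta(p)<1$ does not provide this, since the integral
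$\int\omega^{-1}\delta^{-2}|\vp|^2dk$ in $\theta(p)$ diverges as $\mph\to0$.
The quantity $\kappa(p)$ stays bounded, and we obtain the following.

\begin{theorem}\label{uniform}
Let $\omega$ be given by (\ref{mass}), and let $\vp$ be bounded and square
integrable. For each $p_0\in[0,1)$ there is $e_0>0$, depending only on $p_0$ and
$\vp$, such that for all $\mph>0$, $|p|\le p_0$ and $|e|<e_0$ one has
$\Delta(p)>0$ and $\Tr\pg=2$. The gap above $E(p)$ is at least
$(1-p_0)\mph/8$.
\end{theorem}

We comment on earlier proofs. The lower bound $\Tr\pg\ge2$ was obtained in
\cite{HS} from a resolvent expansion. Miyao and Spohn \cite{MS} and Loss, Miyao
and Spohn \cite{LMS} replaced the expansion by Kramers' theorem, and we use
their argument. The shortest proof known to us combines it with two further
steps. First, the identification of $E(p)+\Delta(p)$ with the bottom of the
essential spectrum \cite{Fr,Sp} shows that a ground state exists. Second, the
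pull-through formula bounds the photon number in a ground state, and a trace
estimate of the overlap with the vacuum gives $\Tr\pg\le2$ \cite{BFS,HS,Hi}.
Results uniform in an infrared cutoff have required, in addition, a
renormalization group analysis \cite{Ch} or an induction over energy scales
\cite{Pi,CFP,KM}.

Here one inequality, Lemma \ref{upper}, replaces all of these steps. Its proof
uses only the definition of $E(p-k)$ as an infimum, Fubini's theorem, and the
Cauchy-Schwarz inequality. No resolvent, no eigenvalue equation, and no
information on the essential spectrum enter.

The idea is as follows. A state with no vacuum component always contains a
softest photon, of momentum $k$ say. The remaining photons and the electron
have total momentum $p-k$, so their energy is at least $E(p-k)$. The energy of
the state is therefore at least $E(p)+\delta(k)$, up to the interaction with
the photon $k$ and with softer modes. That interaction is a small fraction of
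$\delta(k)$, by an estimate of Hardy type. Ordering photons by energy and
bounding the gap variationally are familiar from Pizzo's method \cite{Pi}, but
we need no iteration. The decomposition of a Fock vector according to an
extremal point is the adapted gradient of quantum stochastic calculus
\cite{AL}. We are not aware of an earlier use of it for the present purpose.

The second theorem of \cite{HS}, on the angular momentum, follows as well.
Identify a one-photon wave function with the transverse vector field
$f(k)=\sum_jf(k,j)e_j(k)$, on which a rotation $O$ acts by
$f\mapsto Of(O^{-1}\,\cdot\,)$. For a unit vector $n$, let $e^{-it\,n\cdot J}$
be the tensor product of $e^{-it\,n\cdot\sigma/2}$ with the second quantized
rotation about $n$ through the angle $t$. This defines the total angular
momentum $J$.

\begin{theorem}\label{angular}
Suppose $\Delta(p)>0$ and $\kappa(p)<1/5$. Let $\omega$ and $\vp$ be rotation
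invariant, and let $p$ be a multiple of $n$. Then $\pg\mathcal H$ has an
orthonormal basis $\psi_\pm$ with $(n\cdot J)\psi_\pm=\pm\frac12\psi_\pm$.
\end{theorem}

\section{Spectral properties}

Throughout this section $p$ is fixed, $E=E(p)$, and $\kappa=\kappa(p)$.

\subsection{Upper bound}

In this subsection $k$ and $l$ denote points of $K=\R^3\times\{1,2\}$, and
integrals over $K$ include the sum over polarizations. In expressions such as
$\delta(k)$ or $p-k$ only the momentum is meant.

We write Fock vectors as functions of the photon configuration \cite{Gu}. Let
$\Gamma$ be the set of finite subsets of $K$, with the measure
\[
\int_\Gamma F(S)\,dS=F(\emptyset)+\sum_{n\ge1}\frac1{n!}\int_{K^n}
F(\{k_1,\dots,k_n\})\,dk_1\cdots dk_n .
\]
Setting $\psi(\{k_1,\dots,k_n\})=\sqrt{n!}\,\psi^{(n)}(k_1,\dots,k_n)$
identifies $\mathcal H$ with $L^2(\Gamma;\C^2)$. The vacuum component of $\psi$
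is $\psi(\emptyset)$. The operator $\hf$ multiplies by $\sum_{l\in S}\omega(l)$,
and
\begin{equation}\label{D}
(D_p\psi)(S)=\sigma\cdot\Bigl(p-\sum_{l\in S}l\Bigr)\psi(S)
-\sum_{l\in S}g(l)\psi(S\setminus l)-\int g(l)\psi(S\cup l)\,dl ,
\end{equation}
where $g(k,j)=e\,\vp(k)(2\omega(k))^{-1/2}\,\sigma\cdot e_j(k)$. The matrix
$g(k,j)$ is a multiple of a unitary matrix, and its norm satisfies
$\sum_j|g(k,j)|^2=e^2|\vp(k)|^2/\omega(k)$.

Let $\mathcal C$ consist of the bounded functions $\psi$ for which there is an
$N$ such that $\psi(S)=0$ unless $S$ has at most $N$ points, all of momentum at
most $N$. Every $\psi\in Q$ is the limit in form norm of its truncations to
$\mathcal C$, by dominated convergence.

Order $K$ by increasing $\delta$, breaking ties lexicographically. We write
$l\prec k$ for this total order and call $l$ \emph{softer} than $k$. The
notation $S\succ k$ means that $k$ is softer than every point of $S$. Each
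nonempty configuration has exactly one softest point. Hence, for $F\ge0$,
\begin{equation}\label{split}
\int_\Gamma F(S)\,dS=F(\emptyset)+\int dk\int_{S\succ k}F(S\cup k)\,dS .
\end{equation}
The state left after removal of the softest photon $k$ is
\[
\psi_k(S)=1_{\{S\succ k\}}\,\psi(S\cup k).
\]
By (\ref{split}),
\begin{equation}\label{norm}
\|\psi\|^2=|\psi(\emptyset)|^2+\int\|\psi_k\|^2\,dk,\qquad
\|1_{\{S\succ l\}}\psi\|^2=|\psi(\emptyset)|^2+\int_{k\succ l}\|\psi_k\|^2\,dk .
\end{equation}
We set
\[
W(\psi)=\int\delta(k)\|\psi_k\|^2\,dk,\qquad \lambda(k)=1+\frac{2E}{\delta(k)} .
\]
If $\psi\in\mathcal C$, then $\psi_k\in\mathcal C$ and $W(\psi)<\infty$. The
first lemma says that removing the softest photon almost intertwines $D_p$ and
$D_{p-k}$.

\begin{lemma}\label{remainder}
Suppose $\delta>0$ almost everywhere and $\kappa<\infty$. Let
$\psi\in\mathcal C$ with $\psi(\emptyset)=0$, and put
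$R_k=D_{p-k}\psi_k-(D_p\psi)_k$. Then
\[
\int\lambda(k)\|R_k\|^2\,dk\le5\kappa\,W(\psi).
\]
\end{lemma}

\begin{proof}
We compute $R_k$ from (\ref{D}). For $S\succ k$ all terms cancel except the
creation of $k$ and the annihilation of a photon softer than $k$. Thus
$R_k(S)=X_k(S)+Y_k(S)$ for such $S$, where
\[
X_k=g(k)\,1_{\{S\succ k\}}\psi,\qquad
Y_k=\int_{l\prec k}g(l)\,(\psi_l)_k\,dl .
\]
If instead the softest point $l$ of $S$ satisfies $l\prec k$, then
$(D_p\psi)_k(S)=0$ and only one term of $(D_{p-k}\psi_k)(S)$ survives, so that
$R_k(S)=-g(l)\psi_k(S\setminus l)$. Using (\ref{split}) for these $S$, we get
\begin{equation}\label{three}
\|R_k\|^2\le2\|X_k\|^2+2\|Y_k\|^2+\|\psi_k\|^2\int_{l\prec k}|g(l)|^2\,dl .
\end{equation}

Taking $r=\delta(k)$ in (\ref{kappa}) gives
\begin{equation}\label{w1}
\lambda(k)\int_{l\prec k}\frac{|g(l)|^2}{\delta(l)}\,dl\le\kappa .
\end{equation}
Since $E\ge0$, the weight $\lambda$ is nonincreasing along the order, while
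$\lambda\delta=\delta+2E$ is nondecreasing. Therefore (\ref{w1}) implies
\begin{equation}\label{w2}
\lambda(k)\int_{l\prec k}|g(l)|^2\,dl\le\int_{l\prec k}\lambda(l)|g(l)|^2\,dl
\le\kappa\,\delta(k).
\end{equation}

By (\ref{w2}), the last term in (\ref{three}) contributes at most
$\kappa W(\psi)$ to $\int\lambda\|R_k\|^2dk$. For $X$ we use (\ref{norm}) with
$\psi(\emptyset)=0$, Fubini's theorem, and (\ref{w2}):
\[
\int\lambda(l)\|X_l\|^2\,dl
=\int\|\psi_k\|^2\int_{l\prec k}\lambda(l)|g(l)|^2\,dl\,dk\le\kappa W(\psi).
\]
For $Y$ we use the Cauchy-Schwarz inequality, (\ref{w1}), and (\ref{norm})
applied to $\psi_l$:
\[
\int\lambda(k)\|Y_k\|^2\,dk
\le\kappa\iint\delta(l)\|(\psi_l)_k\|^2\,dk\,dl\le\kappa W(\psi).
\]
The three contributions add up to $(2+2+1)\kappa W(\psi)$.
\end{proof}

\begin{lemma}\label{upper}
Suppose $\delta>0$ almost everywhere and $\kappa<1/5$. Then every $\psi\in Q$
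with $\psi(\emptyset)=0$ satisfies
\[
q_p(\psi)\ge E\|\psi\|^2+\tfrac12(1-5\kappa)\,W(\psi).
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume $\psi\in\mathcal C$. Put
\[
\rho(k)=\tfrac12\|(D_p\psi)_k\|^2+\|\hf^{1/2}\psi_k\|^2+\omega(k)\|\psi_k\|^2 .
\]
By (\ref{split}), $\int\rho(k)\,dk\le q_p(\psi)$. We take $\psi_k$ as a trial
state for $H_{p-k}$ and use
$\|u+v\|^2\le(1+\lambda^{-1})(\|u\|^2+\lambda\|v\|^2)$ with $u=(D_p\psi)_k$ and
$v=R_k$. This gives
\[
\bigl(E+\delta(k)\bigr)\|\psi_k\|^2
\le q_{p-k}(\psi_k)+\omega(k)\|\psi_k\|^2
\le\bigl(1+\lambda(k)^{-1}\bigr)
\Bigl(\rho(k)+\tfrac12\lambda(k)\|R_k\|^2\Bigr).
\]
The weight was chosen so that $(E+\delta)/(1+\lambda^{-1})=E+\delta/2$. Divide
by $1+\lambda(k)^{-1}$ and integrate over $k$. By (\ref{norm}) and Lemma
\ref{remainder},
\[
E\|\psi\|^2+\tfrac12W(\psi)\le q_p(\psi)+\tfrac52\kappa\,W(\psi).\qedhere
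\]
\end{proof}

\subsection{Lower bound}

The next lemma is Kramers' argument, as applied in \cite{MS,LMS}.

\begin{lemma}\label{lower}
If $\pg\ne0$, then $\Tr\pg\ge2$.
\end{lemma}

\begin{proof}
Define the antiunitary map $(\Theta\psi)(S)=\sigma_2\overline{\psi(S)}$. It
anticommutes with each $\sigma_\mu$, and the coefficients of the $\sigma_\mu$ in
(\ref{D}) are real. Hence $\Theta D_p=-D_p\Theta$, and $\Theta$ preserves $Q$
and $q_p$. So it maps ground states to ground states. Since $\sigma_2$ is an
antisymmetric matrix, $\Theta\psi$ is orthogonal to $\psi$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{angular}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma=\frac12(1-5\kappa)\Delta(p)>0$, and let $V$ be the spectral subspace
of $H_p$ for the interval $[E,E+\gamma)$. Since $E\in\Spec(H_p)$, we have
$V\ne\{0\}$. A nonzero $\psi\in V$ satisfies $q_p(\psi)<(E+\gamma)\|\psi\|^2$.
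If $\psi(\emptyset)$ were zero, then $W(\psi)\ge\Delta(p)\|\psi\|^2$ by
(\ref{norm}), and Lemma \ref{upper} would give the opposite inequality. Thus
\begin{equation}\label{inj}
V\ni\psi\longmapsto\psi(\emptyset)\in\C^2
\end{equation}
is injective, and $1\le\dim V\le2$. In particular $E$ is an eigenvalue. By Lemma
\ref{lower}, $V=\pg\mathcal H$ and $\Tr\pg=2$, and $H_p$ has no spectrum in
$(E,E+\gamma)$.

It remains to check that (\ref{small}) implies $\kappa<1/5$. Since
$E(p-k)\ge0$, we have $\omega-\delta\le E$. Hence
$\delta^{-1}\le\omega^{-1}+E\delta^{-2}$: this is trivial where
$\delta\ge\omega$, and elsewhere
$\delta^{-1}-\omega^{-1}=(\omega-\delta)/(\omega\delta)\le E\delta^{-2}$.
Consequently
\[
\kappa\le e^2\int\Bigl(\frac1\delta+\frac{2E}{\delta^2}\Bigr)
\frac{|\vp|^2}{\omega}\,dk
\le e^2\int\frac{|\vp|^2}{\omega^2}\,dk+\frac{e^2\theta(p)}4
<\frac19+\frac1{12}<\frac15 .\qedhere
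\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{angular}]
The operators $\sigma$, $\pf$ and $A$ transform as vectors under rotations, and
$\hf$ is invariant. So $e^{-it\,n\cdot J}$ preserves $q_p$ and leaves
$V=\pg\mathcal H$ invariant. The map (\ref{inj}) is a bijection, and it
intertwines $e^{-it\,n\cdot J}$ with $e^{-it\,n\cdot\sigma/2}$. Hence $n\cdot J$
has the eigenvalues $\pm\frac12$ on $V$.
\end{proof}

\section{Small photon mass}

In this section $\omega$ is given by (\ref{mass}) with $\mph\ge0$, and $\vp$ is
bounded and square integrable.

\subsection{Proof of Theorem \ref{uniform}}

Put $b=(1-p_0)/2$. Choose $e_0>0$ so small that
\begin{equation}\label{e0}
p_0^2+e_0^2\int\frac{|\vp|^2}{|k|}\,dk\le(1-b)^2,\qquad
\frac{e_0^2}b\Bigl(\int\frac{|\vp|^2}{|k|^2}\,dk
+\frac{4\pi\|\vp\|_\infty^2}b\Bigr)\le\frac1{10}.
\end{equation}
Let $|p|\le p_0$ and $|e|<e_0$. With the vacuum as a trial state we find
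\[
2E(p)\le|p|^2+e^2\int\omega^{-1}|\vp|^2\,dk\le(1-b)^2 .
\]
From (\ref{lip}) and $E(p-k)\ge0$ it follows that
$E(p-k)\ge E(p)-\sqrt{2E(p)}\,|k|$. Therefore
\begin{equation}\label{deltabound}
\delta(k)\ge\omega(k)-(1-b)|k|\ge b\,\omega(k)\ge b|k| .
\end{equation}
Since $2E(p)\le1$, this gives
\begin{equation}\label{kappabound}
\kappa(p)\le\frac{e^2}b\,\sup_{r>0}\Bigl(1+\frac1r\Bigr)
\int_{|k|\le r/b}\frac{|\vp|^2}{|k|^2}\,dk\le\frac1{10},
\end{equation}
where the last step is (\ref{e0}). For $\mph>0$, (\ref{deltabound}) also gives
$\Delta(p)\ge b\,\mph>0$. Theorem \ref{main} now yields $\Tr\pg=2$ and a gap of
at least $b\,\mph/4$. \qed

\subsection{Massless photons}

The case $\mph=0$, $p=0$ was left open in \cite[Section 3]{HS}. The bounds
(\ref{deltabound}) and (\ref{kappabound}) remain valid for $\mph=0$, so Lemma
\ref{upper} applies whenever $|p|\le p_0$ and $|e|<e_0$. A ground state $\psi$
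with $\psi(\emptyset)=0$ then has $W(\psi)=0$, and it vanishes by (\ref{norm}).
Together with Lemma \ref{lower} this proves that $\Tr\pg$ is either $0$ or $2$.
Our argument does not decide whether a ground state exists in the massless
case. For that question we refer to \cite{Ch,HaSi}.

\end{document}
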